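# Sharp persistence and permanence criteria for cooperative systems with infinite delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study autonomous cooperative functional differential equations with infinite delay, allowing all bounded non-negative histories that are positive at the initial time. We first prove persistence and permanence under a scalar test. The test contains the theorems of Faria, needs no sublinearity, and is optimal. For dissipative systems we then obtain necessary and sufficient conditions, including the critical case of an irreducible linearization with spectral bound zero. In that case, delays of finite mean have no effect on permanence. For arbitrary kernels and a non-degenerate nonlinearity of order $p$, permanence holds if and only if the leading coefficient is positive and the fundamental solution of the linearization is not in $L^p$. For kernel tails of order $t^{-\alpha}$, $0<\alpha<1$, the latter means $p\le 1/(1-\alpha)$.

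*Keywords*: infinite delay, persistence, permanence, quasimonotone condition, critical exponent.

## 1. Introduction

We consider cooperative systems of functional differential equations
$$x'(t)=f(x_t),\qquad x_t(s)=x(t+s),\ s\le 0,\tag{1.1}$$
in $\mathbb R^n_+$. A positive history may tend to zero as $s\to-\infty$, and then it dominates no positive constant. For this reason the comparison arguments used with bounded delays [15,17] do not settle persistence.

Faria [5, Theorems 3.1 and 3.2] overcame this difficulty for $f_i(\phi)=F_i(\phi)-\phi_i(0)G_i(\phi)$. Her hypotheses include sublinearity of $F$, a uniform continuity condition on $G$, and strict linear growth at the origin. The later permanence theorems in [6,7] allow non-monotone and non-autonomous terms, but they concern bounded delays and again require strict linear growth. Extinction criteria covering some critical Lotka–Volterra systems are given in [4].

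The stability of cooperative systems is often independent of the delays; see e.g. [8]. One may therefore hope that a dissipative system (1.1) is permanent exactly when its undelayed version is. We show that this is true in two broad situations and false in general, and we identify the missing condition.

Section 2 contains preliminaries. In Section 3 we reduce persistence to a test on one scalar ODE, recover the theorems of [5] under fewer hypotheses, and prove that the test is optimal. We also characterize permanence for smooth systems whose boundary equilibria are non-critical.

Section 4 treats the critical case and contains the principal result, Theorem 4.2. Suppose that (1.1) is dissipative, that $f(0)=0$, and that the linearization at $0$ acts on constants as an irreducible matrix $A$, with spectral bound $s(A)$. Under the regularity stated in each theorem, the outcome is as follows.

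| Case | Permanence holds if and only if | Theorem |
|---|---|---|
| $s(A)\ne0$ | $s(A)>0$ | 3.4 |
| $s(A)=0$, delays of finite mean | the bifurcation function of the undelayed system is positive near $0^+$ | 4.1 |
| $s(A)=0$, arbitrary kernels, nonlinearity of order $p$ with coefficient $\kappa\neq0$ | $\kappa>0$ and the fundamental solution is not in $L^p$ | 4.2 |

The resulting exponent $1/(1-\alpha)$ is the one found by Laskri and Tatar [13] for a scalar Riemann–Liouville inequality. Alfaro [1] found a related dependence on tails for spatial dispersal. Theorem 4.2 concerns systems, imposes no regularity on the kernels, and allows delayed nonlinear terms of both signs. Section 5 applies it to two population models.

Two situations are not fully classified: $\kappa=0$ combined with an infinite mean delay, and critical boundary equilibria of reducible systems. There we only have sufficient conditions.

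## 2. Preliminaries: phase space and notation

Vectors carry the maximum norm and are identified with constant functions. We write $u>0$ if all components of $u$ are positive, and $\mathbf 1=(1,\dots,1)$. Powers, minima, infima and limits of vectors are taken componentwise.

Fix a weight $g$ as in [5]. Thus $g:(-\infty,0]\to[1,\infty)$ is continuous and nonincreasing, $g(0)=1$, $g(-\infty)=\infty$, and $g(s+u)/g(s)\to1$ uniformly as $u\to0^-$. The phase space $C_g^0$ consists of the continuous $\phi$ with $|\phi(s)|/g(s)\to0$ at $-\infty$, with norm $\|\phi\|_g=\sup|\phi|/g$; see [11]. Let $BC_+$ be the set of bounded, continuous, non-negative histories, and put
$$BC_0=\{\phi\in BC_+:\phi(s)>0\text{ for all }s\le0\},\qquad BC_*=\{\phi\in BC_+:\phi(0)>0\}.$$

Throughout, $f:BC_+\to\mathbb R^n$ is bounded and $\|\cdot\|_g$-continuous on uniformly bounded sets, $f(0)\ge0$, solutions of initial value problems are unique, and

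**(Q)** if $\phi\le\psi$ and $\phi_i(0)=\psi_i(0)$, then $f_i(\phi)\le f_i(\psi)$.

Solutions then remain non-negative, and the usual comparison principle holds [15, Chapter 5], [16]: if $x$ is a solution, $z'(t)\ge f(z_t)$ and $z_0\ge x_0$, then $z\ge x$. The same is true with all inequalities reversed.

If $f(\psi)\ge-C\|\psi\|_\infty\mathbf 1$ for small $\psi$, solutions starting in $BC_*$ are positive for $t\ge0$. Indeed, for small $\phi_i(0)$ we have $f_i(\phi)\ge f_i(\min(\phi,\phi_i(0)\mathbf 1))\ge-C\phi_i(0)$.

**Definition 2.1.** System (1.1) is *persistent* in a set $S$ if every solution starting in $S$ is global and $\liminf_{t\to\infty}x(t)>0$. It is *permanent* in $S$ if, moreover, $c\mathbf 1\le\liminf x(t)\le\limsup x(t)\le C\mathbf 1$ with $c,C>0$ independent of the solution.

Our positive results are proved for $S=BC_*$, and our negative ones for the smaller set $BC_0$ used in [5]. All statements therefore hold for both sets.

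Let $h$ be the restriction of $f$ to constants. A vector $u\ge0$ is a *sub-equilibrium* if $h(u)\ge0$, and a *super-equilibrium* if $h(u)\le0$.

**Lemma 2.1.**

(i) *If $x$ is a bounded solution, $\liminf x(t)$ is a super-equilibrium and $\limsup x(t)$ is a sub-equilibrium.*

(ii) *The supremum of a bounded family of sub-equilibria is a sub-equilibrium. The infimum of a bounded family of super-equilibria is a super-equilibrium.*

(iii) *Below any super-equilibrium there is a greatest sub-equilibrium, and it is an equilibrium.*

(iv) *Let $\gamma:[0,l_0]\to\mathbb R^n_+$ be continuous, with $\gamma(0)=0$. If $h(\gamma(l))>0$ on $(0,l_0]$, every positive super-equilibrium is $\ge\gamma(l_0)$. If $h(\gamma(l))<0$ on $(0,l_0]$, the only sub-equilibrium $\le\gamma(l_0)$ is $0$.*

*Proof.* (i) Put $u=\liminf x(t)$, and choose $t_j\to\infty$ with $x_i(t_j)\to u_i$ and $x_i'(t_j)\to0$. A subsequence of $x_{t_j}$ converges locally uniformly, hence in $\|\cdot\|_g$, to some $\psi\ge u$ with $\psi_i(0)=u_i$. Then $h_i(u)\le f_i(\psi)=0$. The other claim is symmetric.

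(ii) Let $u$ be the supremum. For each $i$, the closure of the family contains a sub-equilibrium $u'\le u$ with $u_i'=u_i$, so $h_i(u)\ge h_i(u')\ge0$. Infima are handled in the same way.

(iii) Let $u$ be the super-equilibrium. Since $0$ is a sub-equilibrium, (ii) gives a greatest one $e\le u$. If $h_i(e)>0$, then $e_i<u_i$ by (Q), and a small increase of $e_i$ gives a larger one.

(iv) In the first case, let $u>0$ be a super-equilibrium and take the largest $l$ with $\gamma(l)\le u$. If $l<l_0$, then $\gamma_i(l)=u_i$ for some $i$, and $0<h_i(\gamma(l))\le h_i(u)\le0$. In the second case, argue likewise with the least $l$ such that $\gamma(l)$ dominates a given non-zero sub-equilibrium. ∎

We express dissipativity by the following condition.

**(D)** All solutions are bounded, and the set of sub-equilibria is bounded.

By comparison, (D) is necessary for permanence. Under (D), let $y^*$ be the greatest sub-equilibrium. It is an equilibrium, by the argument in (iii). Let $x^*$ be the infimum of the vectors $\liminf x(t)$ over all solutions starting in $BC_*$. It is a super-equilibrium, and all these solutions satisfy
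$$x^*\le\liminf_{t\to\infty}x(t)\le\limsup_{t\to\infty}x(t)\le y^*.\tag{2.1}$$

**Lemma 2.2.** *Under (D), system (1.1) is permanent if and only if $x^*>0$. In that case $x^*$ and $y^*$ are the least and the greatest positive equilibria.*

*Proof.* The first claim follows from (2.1) and the definition of $x^*$. Suppose that $x^*>0$ and $h_i(x^*)<0$. A small decrease of $x_i^*$ gives a positive super-equilibrium. The solution starting there stays below it, contrary to (2.1). So $x^*$ is an equilibrium. Finally, (2.1) applies to every positive equilibrium. ∎

Each permanence result below thus comes with the optimal bounds (2.1). If the positive equilibrium is unique, it attracts all solutions starting in $BC_*$.

## 3. Main results on persistence and permanence

Our first criterion weighs the growth $b$ of a small population against the loss $k$ caused by an empty remote past. We assume that:

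- $\gamma:[0,l_0]\to\mathbb R_+^n$ is $C^1$, with $\gamma(0)=0$ and $\gamma'>0$;
- $b$ is Lipschitz on $[0,l_0]$ and positive on $(0,l_0]$;
- $k:[0,\infty)\to[0,\infty)$ is continuous and nonincreasing, with $k(\infty)=0$.

The hypotheses are the following.

**(P1)** If $0<l\le l_0$, $T\ge0$, $0\le\phi\le\gamma(l)$ and $\phi=\gamma(l)$ on $[-T,0]$, then $f(\phi)\ge\big(b(l)-k(T)\,l\big)\gamma'(l)$.

**(P2)** No solution $y:[0,\infty)\to(0,l_0]$ of $y'=b(y)-k(t)y$ tends to $0$.

Condition (P2) holds if $k$ is integrable, because $y'\ge-ky$. It also holds if $\limsup_{l\to0}b(l)/l>0$, because there are then arbitrarily small levels that $y$ cannot cross downwards at large times.

**Theorem 3.1.** *Under (P1) and (P2), every global solution starting in $BC_*$ satisfies $\liminf_{t\to\infty}x(t)>0$.*

*Proof.* Put $\xi_i(t)=\gamma_i^{-1}\big(\min(x_i(t),\gamma_i(l_0))\big)$ and $m(t)=\min_i\min_{0\le s\le t}\xi_i(s)$. The function $m$ is nonincreasing and locally Lipschitz, and $m(0)>0$.

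*Step 1.* Let $t>0$ be a point where $m'(t)$ exists and is negative. Then $0<m(t)<l_0$, and for some $i$ we have $m=\xi_i$ along a sequence decreasing to $t$. Hence $m(t)=\xi_i(t)$ and $m'(t)=\xi_i'(t)$. Apply (P1) to $\phi=\min(x_t,\gamma(m(t)))$ with $T=t$, and use (Q). This gives $m'(t)\ge b(m(t))-k(t)m(t)$. Consequently
$$m'\ge\min\{0,\ b(m)-km\}\ge-km\quad\text{a.e.},\tag{3.1}$$
and $m$ is positive.

*Step 2.* Suppose that $m(t)\to0$. If $b(m)>km$ at some time, then (3.1) and the monotonicity of $k$ make $m$ constant from that time on, which is impossible. So $b(m)\le km$ always, and $m'\ge b(m)-km$ a.e. The solution of $y'=b(y)-ky$ with $y(0)=m(0)$ then satisfies $0<y\le m$. This contradicts (P2). ∎

**Theorem 3.2.** *Under (P1) and (P2), system (1.1) is permanent if and only if (D) holds. In that case $x^*\ge\gamma(l_0)$.*

*Proof.* Assume (D). Letting $T\to\infty$ in (P1) gives $h(\gamma(l))>0$ on $(0,l_0]$. Theorem 3.1 and Lemma 2.1(i),(iv) then give $x^*\ge\gamma(l_0)$. ∎

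To compare with [5], let $f_i(\phi)=F_i(\phi)-\phi_i(0)G_i(\phi)$ with $F,G$ continuous. The hypotheses there are:

- (A1) $F$ and $-G$ satisfy (Q).
- (A2) $G_i(\phi)-G_i(\psi)\to0$ uniformly as $\|\psi-\phi\|_g\to0$, for pairs as in (Q).
- (A3) $F_i(\phi)-F_i(\psi)\ge-c\|\psi-\phi\|_g$ for such pairs.
- (A4) $F(lu)\ge lF(u)$ for $u\in\mathbb R^n_+$ and $0<l<1$.
- (A5) For some $v>0$, $F_i(v)>G_i(0)v_i$ for all $i$.
- (A6) For some $q>0$, $F_i(q)<q_iG_i(lq)$ for all $i$ and all $l\ge1$.

**Corollary 3.1.** *Hypotheses (A1) and (A3)–(A5) imply (P1) and (P2). Together with (A6) they imply (D). Thus Theorems 3.1 and 3.2 of [5] hold without (A2), and in $BC_*$.*

*Proof.* Choose $\delta>0$ with $F_i(v)-G_i(0)v_i\ge2\delta v_i$. Choose $l_0\le1$ with $G_i(\phi)\le G_i(0)+\delta$ for $0\le\phi\le l_0v$. For $\gamma(l)=lv$ and $\phi$ as in (P1), hypotheses (A3) and (A4) give
$$f_i(\phi)\ge\delta lv_i-cl|v|/g(-T).$$
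So we may take $b(l)=\delta l$ and $k(T)=C/g(-T)$.

By (A4) and (A6), $h(lq)<0$ for $l\ge1$. Hence solutions are bounded. As in Lemma 2.1(iv), every sub-equilibrium is $\le q$. ∎

It is remarked in [5, Section 3] that (A4) and (A5) can be replaced by

- (A5′) for some $v>0$, $h(lv)>0$ for $0<l\le1$.

Part (ii) of the next theorem shows that this remark needs a restriction on $g$.

**Theorem 3.3.** (i) *Suppose that $b(l)/l$ is nondecreasing and that (P2) fails. Then some scalar equation satisfying (D) and (P1), with these $b$ and $k$, has a solution that starts in $BC_0$ and tends to $0$.*

(ii) *Consider the systems that satisfy (D) and (A5′), with $f$ Lipschitz near $0$ for $\|\cdot\|_g$. All of them are permanent if and only if*
$$\int_{-\infty}^0\frac{ds}{g(s)}<\infty.$$
*If the integral diverges, one of them satisfies (A1)–(A4) and (A6) and is not persistent.*

*Proof.* (i) Extend $b$ to a Lipschitz function equal to $-1$ on $[2l_0,\infty)$, and set
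$$f(\phi)=b(\phi(0))-\Lambda(\phi),\qquad\Lambda(\phi)=\sup_{s\ge0}k(s)\big(\phi(0)-\phi(-s)\big).$$
The standing assumptions, (D), and (P1) with $\gamma(l)=l$ all hold. Let $y$ violate (P2).

Choose $0=t_1<t_2<\cdots\to\infty$ with $k(t_j)\le2^{-j}$ for $j\ge2$. On $[t_j,t_{j+1})$ put $\theta(t)=k(t)-k(t+j)+k(0)e^{-t}\ge0$. Since $\int_{t_j}^\infty(k(t)-k(t+j))\,dt\le jk(t_j)$, the function $\theta$ is integrable.

Define $z(t)=y(t)\exp(-\int_t^\infty\theta)$ for $t\ge0$. Extend it by a history in $BC_0$ such that $z(-j)\le e^{-t}z(t)$ for $t\in[t_j,t_{j+1}]$. On that interval,
$$\Lambda(z_t)\ge k(t+j)(1-e^{-t})z(t)\ge(k(t)-\theta(t))z(t).$$
As $z\le y$, we get $z'=(b(y)/y-k+\theta)z\ge f(z_t)$. The solution with history $z_0$ lies below $z$, so it tends to $0$.

(ii) Condition (P1) holds with $\gamma(l)=lv$, $b(l)=\min_ih_i(lv)/v_i$ and $k(t)=C/g(-t)$. If the integral converges, Theorem 3.2 applies.

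If it diverges, put $k(t)=1/g(-t)$ and $Y(t)=\exp(-\frac12\int_0^tk)$, so that $Y$ decreases from $1$ to $0$. Define a nondecreasing function $a$ on $(0,1]$ by $a(Y(t))=k(t)/2$, and let $b(l)=l\int_0^la\le la(l)$. Then $Y'\ge b(Y)-kY$, so (P2) fails with $l_0=1$. The equation in (i) is the required example, with $F=-\Lambda$ and $G(\phi)=-b(\phi(0))/\phi(0)$. Indeed, $F$ is Lipschitz and vanishes on constants, and $G$ depends only on $\phi(0)$. ∎

For smooth systems, growth of all components at the origin is not needed. Let $e$ be a *boundary equilibrium*, meaning that $Z=\{i:e_i=0\}$ is non-empty. The matrix $J=Dh(e)$ has non-negative off-diagonal entries. Moreover $J_{ij}=0$ for $i\in Z$ and $j\notin Z$, since $h_i\ge0$ on the face $u_i=0$. So each irreducible diagonal block of $J$ lies either in $Z$ or in its complement.

We call $e$ *invadable* if some block in $Z$ has positive spectral bound, and *non-critical* if no block of $J$ has spectral bound zero. Non-invadable equilibria correspond to the saturated rest points of [12].

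**Theorem 3.4.** *Assume (D), and let $f$ be the restriction of a $C^1$ map on $C_g^0$. If all boundary equilibria are invadable, then (1.1) is permanent. Conversely, if (1.1) is permanent, then all non-critical boundary equilibria are invadable.*

*Proof.* Let $e$ be the greatest sub-equilibrium below $x^*$, which is an equilibrium. For the first claim it suffices to show that $e>0$. Suppose not. Take a block $I\subset Z$ with spectral bound $\sigma>0$, and let $v$ be its Perron vector, extended by zero. Fix $l_0$ with $h_i(e+lv)>0$ for $i\in I$ and $0<l\le l_0$.

Let $x$ start in $BC_*$. Take $t_0$ large, and then $l>0$ small, with $x_j>lv_j$ on $[0,t_0]$ for $j\in I$. Suppose that there is a first $t>t_0$ at which $x_i(t)=lv_i$ for some $i\in I$. Put $\psi=\min(x_t,e)$ and $\chi=\min(x_t,lv)$. Then $\psi+\chi\le x_t$, with equality of the $i$th components at $0$, and $f_i(\psi)\ge0$.

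Since $\liminf x\ge e$, the norm $\|\psi-e\|_g$ is small. Also $\|\chi-lv\|_g\le l|v|/g(-t)$. Hence
$$x_i'(t)\ge f_i(\psi+\chi)-f_i(\psi)=l(\sigma v_i+o(1))>0,$$
where $o(1)\to0$ as $t_0\to\infty$ and $l\to0$. This contradicts the choice of $t$.

The super-equilibrium $\liminf x$ is therefore positive on $I$. The argument of Lemma 2.1(iv), applied to the curve $e+lv$, gives $\liminf x\ge e+l_0v$. Thus $x^*\ge e+l_0v$. But $e+l_0v$ is a sub-equilibrium by (Q), contrary to the choice of $e$.

For the converse, let $e$ be non-critical and not invadable. On each block take the Perron vector, with sign $+$ if the spectral bound is negative and sign $-$ otherwise. Multiplying these vectors by successively larger constants along the triangular form of $J$ gives $y$ with $Jy<0$ and $y_i>0$ on $Z$. For small $\varepsilon>0$, the vector $e+\varepsilon y$ is a positive super-equilibrium arbitrarily close to the boundary. This excludes permanence. ∎

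**Remark 3.1.** If $h(0)=0$ and $A=Dh(0)$ is irreducible, then $0$ is the only boundary equilibrium. Indeed, for any other one there would be $i\in Z$ and $j\notin Z$ with $A_{ij}>0$, and (Q) would give $h_i(e)>0$. So $s(A)>0$ gives permanence and $s(A)<0$ excludes it.

## 4. Persistence and permanence in the critical case

In this section (D) holds, $f(0)=0$, and $A=Dh(0)$ is irreducible with $s(A)=0$. Choose $v,w>0$ with $Av=0$, $w^TA=0$ and $w\cdot v=1$.

### 4.1. Delays of finite mean

Suppose that $h$ is $C^1$ near $0$. The implicit function theorem gives $C^1$ functions $\gamma$ and $\beta$, vanishing at $0$, such that
$$h(\gamma(l))=\beta(l)v,\qquad w\cdot\gamma(l)=l,\qquad\gamma'(0)=v.$$
The *bifurcation function* $\beta$ depends only on $h$.

We say that the delays have *finite mean* if, for some integrable $k$ as in Section 3,
$$f(\phi)\ge h(u)-k(T)|u|\mathbf 1$$
whenever $u$ is small, $0\le\phi\le u$ and $\phi=u$ on $[-T,0]$. This holds, for example, if $|f(\phi)-f(\psi)|\le\int|\phi(-s)-\psi(-s)|\,d\mu(s)$ near $0$, with $\int(1+s)\,d\mu<\infty$.

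**Theorem 4.1.** *If $h$ is $C^1$ near $0$ and the delays have finite mean, then (1.1) is permanent if and only if $\beta(l)>0$ for all small $l>0$.*

*Proof.* For small $l$ we have $v/2\le\gamma'(l)\le2v$. If $\beta>0$ near $0^+$, then (P1) holds with $\beta/2$ and $Ck$, and Theorem 3.2 applies. Otherwise there are positive super-equilibria $\gamma(l_j)\to0$. ∎

In particular, if the ODE $x'=h(x)$ also satisfies the standing assumptions and (D), it is permanent if and only if (1.1) is.

### 4.2. Arbitrary kernels

Now write $f=L+N$, where
$$(L\phi)_i=-d_i\phi_i(0)+\sum_j\int\phi_j(-s)\,d\nu_{ij}(s)$$
and the $\nu_{ij}$ are arbitrary finite non-negative measures on $[0,\infty)$. Let $p>1$, let $\mu$ be another such measure, and put $[\phi]=(\int|\phi(-s)|^p\,d\mu(s))^{1/p}$. We assume the following.

**(N1)** $N(0)=0$, and $|N(\phi)-N(\psi)|\le C([\phi]+[\psi])^{p-1}[\phi-\psi]$ for $\phi,\psi\in BC_+$ of small supremum norm.

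**(N2)** The limit $\kappa=\lim_{l\to0^+}l^{-p}\,w\cdot N(lv)$ exists and is not zero.

Let $U$ be the fundamental matrix of $x'=Lx_t$, with $U(0)=I$ and $U=0$ on $(-\infty,0)$.

**Theorem 4.2.** *Under (N1) and (N2), the following are equivalent:*

(a) *system (1.1) is permanent;*

(b) *system (1.1) is persistent;*

(c) *no solution starting in $BC_0$ tends to $0$;*

(d) *$\kappa>0$ and $\displaystyle\int_0^\infty|U(t)|^p\,dt=\infty$.*

We prepare the proof with some normalizations and three lemmas. After rescaling the components we may take $v=\mathbf 1$, so that
$$(L\phi)_i=\sum_j\int\big(\phi_j(-s)-\phi_i(0)\big)\,d\nu_{ij}(s).$$
We enlarge $\mu$ so that $\mu\ge\nu_{ij}$ for all $i,j$. Since the range of $A$ is $w^\perp$, we can fix a matrix $W$ with $AW=I-\mathbf 1w^T$.

The iteration series for $U$ shows that $U\ge0$ and $U\mathbf 1\le\mathbf 1$. By irreducibility, all entries of $U$ are positive on some interval $[R_0,\infty)$. Also $U(t+s)\ge e^{-ds}U(t)$ for $s\ge0$, where $d=\max d_i$. Solutions of (1.1) satisfy
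$$x(t)=U(t)x(0)+\int_0^tU(t-\tau)\big(\Phi(\tau)+N(x_\tau)\big)\,d\tau,\tag{4.1}$$
where $\Phi_i(\tau)=\sum_j\int_{s>\tau}x_j(\tau-s)\,d\nu_{ij}(s)\ge0$.

The first lemma adapts a necessary condition for superlinear inequalities due to Brezis and Cabré [2] and Grigor'yan and Verbitsky [10]. We prove it by a relative entropy computation in the manner of [14].

**Lemma 4.1.** *Suppose that a bounded $C^1$ function $z>0$ on $\mathbb R$ satisfies $z'(t)\ge Lz_t+c\,z(t)^p$ with $c>0$. Then $U\in L^p$.*

*Proof.* Put $u=U\mathbf 1$, $r_i=u_i/z_i$ and $\rho_i=u_i^p/z_i^{p-1}$. Young's inequality gives
$$pr^{p-1}a-(p-1)r^pa'\le a^p/(a')^{p-1}\qquad(r,a\ge0,\ a'>0),$$
with equality when $r=a/a'$. Hence, for a.e. $t>0$,
$$\rho_i'=pr_i^{p-1}u_i'-(p-1)r_i^pz_i'\le(L\rho_t)_i-(p-1)c\,u_i^p.$$
Since $\rho\ge0$ and $\rho$ vanishes for $t<0$, we have $\int_0^Tw\cdot L\rho_t\,dt\le w\cdot A\int_0^T\rho=0$. Therefore $(p-1)c\int_0^Tw\cdot u^p\le w\cdot\rho(0)$ for every $T$. ∎

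A solution of (1.1) need not satisfy such an inequality, because $N$ is delayed and may have negative components. We shall obtain one by averaging the solution against a weight adapted to the kernels.

**Lemma 4.2.** *For every $\varepsilon>0$ there is a positive Lipschitz function $\omega$ on $\mathbb R$ with $\int\omega=1$, $|\omega'|\le\varepsilon\omega$ and*
$$\int|\omega(t-s)-\omega(t)|\,d\mu(s)\le\varepsilon\,\omega(t)\quad\text{for all }t.$$

*Proof.* We use a Neumann series, as in Rubio de Francia's construction of weights [9]. Choose $R$ with $\mu((R,\infty))\le\varepsilon/6$. The measure $\pi=(3/\varepsilon)\mu|_{(R,\infty)}$ has mass at most $1/2$. Choose $\delta\in(0,\varepsilon]$ with $(e^{\delta R}-1)\mu([0,R])\le\varepsilon/2$.

Let $\omega$ be the normalized multiple of $e^{-\delta|\cdot|}*\sum_{j\ge0}\pi^{*j}$. Then $|\omega'|\le\delta\omega$ and $\pi*\omega\le\omega$. The range $s\le R$ contributes at most $\varepsilon\omega(t)/2$ to the integral, and the range $s>R$ at most $(\varepsilon/3+\varepsilon/6)\omega(t)$. ∎

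**Lemma 4.3.** *Assume (d). There is $\varepsilon>0$ such that, for all small $l>0$, the solution with history*
$$\phi^l(s)=l\max(1+\varepsilon s,0)\,\mathbf 1$$
*satisfies $\sup_t|x(t)|>\varepsilon$.*

*Proof.* Let $\varepsilon$ be small. Let $l<\varepsilon$ be so small that $|N(\phi)|\le l\varepsilon$ whenever $\|\phi\|_\infty\le l$. Suppose that $|x|\le\varepsilon$ on $\mathbb R$. Below, constants are independent of $\varepsilon,l,t$, and $o(1)$ tends to $0$ with $\varepsilon$, uniformly in $l$ and $t$.

*Step 1: weighted norms.* Take $\omega$ from Lemma 4.2. For a given $t$, write
$$\|y\|=\big((\omega*|y|^p)(t)\big)^{1/p},\qquad X=\|x\|^p>0,\qquad S_sy=y(\cdot-s).$$
For bounded $y$, for $s\ge0$ and for Borel sets $\Sigma$, Lemma 4.2 gives
$$\|S_sy\|^p\le e^{\varepsilon s}\|y\|^p,\qquad\int_\Sigma\|S_sy\|^p\,d\mu(s)\le(\mu(\Sigma)+\varepsilon)\|y\|^p.\tag{4.2}$$
With the notation $\bar y=\omega*y$, it also gives
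$$|\bar y'(t)|+|L\bar y_t-A\bar y(t)|\le C\varepsilon\,(\omega*|y|)(t).\tag{4.3}$$

Put $\mathcal N(\tau)=N(x_\tau)$. Almost everywhere on $\mathbb R$,
$$x'(\tau)=Lx_\tau+\mathcal N(\tau)+E(\tau),\tag{4.4}$$
where $E$ vanishes outside $[-1/\varepsilon,0]$. On that interval $E=l\varepsilon\mathbf 1-Lx_\tau-\mathcal N$, so
$$0\le E_i\le2l\varepsilon+nl\int\min(1,\varepsilon s)\,d\mu(s)=o(1)\,l.$$
The weight varies by at most a factor $e$ on intervals of length $1/\varepsilon$. Hence $\|E\|=o(1)\|x\|$. Moreover $|\mathcal N(\tau)|\le C[x_\tau]^p\le C\varepsilon^{p-1}[x_\tau]$, so (4.2) gives
$$\omega*|\mathcal N|\le CX,\qquad\|\mathcal N\|=o(1)\|x\|.\tag{4.5}$$

*Step 2: an energy estimate.* Let $\Psi(a,c)=a^p-c^p-pc^{p-1}(a-c)$, which is non-negative for $a,c\ge0$. By (4.4), the function $y=x^p$ satisfies
$$y_i'=(Ly_\tau)_i-\sum_j\int\Psi(S_sx_j,x_i)\,d\nu_{ij}(s)+px_i^{p-1}(\mathcal N_i+E_i).$$
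Convolve with $\omega$ and sum with the weights $w_i$. By (4.3), $w^TA=0$ and Hölder's inequality,
$$\sum_{i,j}\int\omega*\Psi(S_sx_j,x_i)\,d\nu_{ij}(s)=o(1)X.$$
By homogeneity and compactness, for each $\eta>0$ there is $C_\eta$ with $|a-c|^p\le\eta(a^p+c^p)+C_\eta\Psi(a,c)$. Using (4.2), and letting first $\varepsilon$ and then $\eta$ tend to $0$, we obtain
$$\sum_{i,j}\int\|S_sx_j-x_i\|^p\,d\nu_{ij}(s)=o(1)X.\tag{4.6}$$

*Step 3: the averaged nonlinearity.* From (4.4)–(4.6) we get $\|x'\|=o(1)\|x\|$. For fixed $R$ and $s\le R$, (4.2) gives $\|S_sx-x\|\le Re^{\varepsilon R}\|x'\|$. It also gives
$$\int_{s>R}\|S_sx-x\|^p\,d\mu\le C\big(\mu((R,\infty))+\varepsilon\big)X.$$
As $R$ is arbitrary, $\int\|S_sx-x\|^p\,d\mu=o(1)X$.

Together with (4.6), this yields $\|x_i-x_j\|=o(1)\|x\|$ whenever $\nu_{ij}\ne0$. By irreducibility the same holds for all $i,j$. The scalar function $\xi=w\cdot x$ therefore satisfies
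$$\|\xi\|^p=(1+o(1))X,\qquad\int\|S_sx-\xi\mathbf 1\|^p\,d\mu(s)=o(1)X.$$
By (N1) and Hölder's inequality, $\omega*|\mathcal N-N(\xi\mathbf 1)|=o(1)X$. Here $N(\xi\mathbf 1)$ is evaluated, at time $\tau$, on the constant history $\xi(\tau)\mathbf 1$. Since $0\le\xi\le\varepsilon$, (N2) now gives
$$w\cdot\bar{\mathcal N}=(\kappa+o(1))X.\tag{4.7}$$

*Step 4: a supersolution.* Put $z=\bar x+W\bar{\mathcal N}$, which is bounded and $C^1$. By (4.3)–(4.5), (4.7) and $E\ge0$,
$$z'-Lz_t\ge\bar{\mathcal N}-AW\bar{\mathcal N}-C\varepsilon X\mathbf 1=(w\cdot\bar{\mathcal N}-C\varepsilon X)\mathbf 1\ge\tfrac\kappa2X\mathbf 1.$$

It remains to compare $z$ with $X$. We have $\omega*|x|\le n|\bar x|$, and hence $X\le n\varepsilon^{p-1}|\bar x|$. Averaging (4.4) gives $A\bar x\le o(1)|\bar x|\mathbf 1$. Since $w\cdot A\bar x=0$ and $w>0$, it follows that $|A\bar x|=o(1)|\bar x|$. The kernel of $A$ is $\mathbb R\mathbf 1$, so $\bar x_i=(1+o(1))|\bar x|$ for every $i$.

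By (4.5), also $z_i=(1+o(1))|\bar x|>0$. Jensen's inequality then gives $z_i^p\le2X$. For small $\varepsilon$ we conclude that $z'\ge Lz_t+\frac\kappa4z^p$ on $\mathbb R$. By Lemma 4.1, this contradicts (d). ∎

*Proof of Theorem 4.2.* Clearly (a)⇒(b)⇒(c). The curve $\gamma(l)=l\mathbf 1-WN(l\mathbf 1)$ is positive for small $l>0$, and
$$h(\gamma(l))=(w\cdot N(l\mathbf 1))\mathbf 1+O(l^{2p-1})=\kappa l^p\mathbf 1+o(l^p).\tag{4.8}$$

(c)⇒(d). Suppose that $\kappa<0$. For small $l_0$, the solution starting at $\gamma(l_0)$ stays below $\gamma(l_0)$. It tends to $0$ by (4.8) and Lemma 2.1(i),(iv).

Suppose next that $U\in L^p$. Take the history $le^s\mathbf 1$, and put $a(T)=\max_{[0,T]}|x|+\|x\|_{L^p(0,T)}$. Then $\|\Phi\|_{L^1}\le Cl$. As long as $a(T)$ is small, $\int_0^T|N(x_\tau)|\,d\tau\le C(l^p+a(T)^p)$. Since $U\in L^p\cap L^\infty$, (4.1) and Young's convolution inequality give
$$a(T)\le C_1\big(l+a(T)^p\big),$$
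with $C_1\ge1$ independent of $T$ and $l$. As $a$ is continuous and $a(0)=l$, for small $l$ we get $a(T)\le2C_1l$ for all $T$. Thus $x\in L^p$ and $x'$ is bounded, so $x(t)\to0$.

(d)⇒(a). Take $\varepsilon$ from Lemma 4.3. Put $T=R_0+1/\varepsilon$, and let $c>0$ be a lower bound for the entries of $U$ on $[R_0,T]$. Fix a small $r\in(0,\varepsilon)$. For small $l$, the solution $x$ with history $\phi^l$ has a first time $t_1$ at which $|x(t_1)|=r$.

By Gronwall's inequality, $|x|\le Cr$ up to time $t_1+T$, with $C$ independent of $r$ and $l$. Apply (4.1) from time $t_1$. If $r$ was chosen small enough, then
$$x(t)\ge(cr-Cr^p)\mathbf 1\ge\tfrac12cr\mathbf 1\qquad\text{for }t_1+R_0\le t\le t_1+T.$$
If $l\le cr/2$, this shows that $x_\tau\ge\phi^l=x_0$ for $\tau=t_1+T$. By comparison, $x(t+\tau)\ge x(t)$ for all $t\ge0$. Hence $\liminf x\ge\min_{[0,\tau]}x>0$.

Any solution starting in $BC_*$ is positive on $[0,1/\varepsilon]$. Its segment at time $1/\varepsilon$ therefore dominates $\phi^l$ for small $l$, and persistence follows. Finally, (4.8) and Lemma 2.1(i),(iv) give $x^*\ge\gamma(l_0)>0$ for a small $l_0$. ∎

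The condition on $U$ can often be read off from the tails of the kernels. Put
$$K(t)=\sum_{i,j}\nu_{ij}((t,\infty)),\qquad M(t)=1+\int_0^tK.$$

**Proposition 4.1.** (i) *If $\int_0^\infty M(t)^{-p}\,dt=\infty$, then $U\notin L^p$.*

(ii) *Suppose that $c_1t^{-\alpha}\le K(t)\le c_2t^{-\alpha}$ for large $t$, with $c_1>0$ and $0<\alpha<1$. Then $U\notin L^p$ if and only if $p\le1/(1-\alpha)$.*

*Proof.* (i) We use the truncated-mean estimate of renewal theory; cf. [3]. Let $u=U\mathbf 1$. Integrating $u'=Lu_t$ and using $w^TA=0$ gives
$$w\cdot u(t)+\sum_{i,j}w_i\int_0^t\nu_{ij}((t-s,\infty))\,u_j(s)\,ds=1.$$
A second integration gives $T\le M(T)\int_0^T|u|$. Hardy's inequality then yields $\int M^{-p}\le C\int|u|^p$.

(ii) If $p\le1/(1-\alpha)$, apply (i). Now let $p>1/(1-\alpha)$. Consider the matrix of measures $\Gamma=[\nu_{ij}]-\operatorname{diag}(d_i)\delta_0$, and put $\Pi_r=\delta_r*\exp_*(r\Gamma)$, where $\exp_*$ is the convolution exponential. Then $\Pi_r\ge0$, and its total mass is the stochastic matrix $e^{rA}$. Taking Laplace transforms shows that $U(t)\,dt=\int_0^\infty\Pi_r\,dr$.

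Give $\mathbb C^n$ the inner product with weights $w_i$. Since $A\mathbf 1=0$ and $w^TA=0$, the Fourier transform of $\Gamma$ satisfies
$$\mathcal E:=-2\operatorname{Re}\langle\hat\Gamma(\lambda)\zeta,\zeta\rangle=\sum_{i,j}w_i\int|e^{-\mathrm i\lambda s}\zeta_j-\zeta_i|^2\,d\nu_{ij}(s).$$
Restrict the integrals to a bounded interval charged by every non-zero $\nu_{ij}$. By irreducibility, $\max_{i,j}|\zeta_i-\zeta_j|^2\le C(\mathcal E+\lambda^2|\zeta|^2)$. It follows that
$$|\zeta|^2\sum_{i,j}\int|1-e^{-\mathrm i\lambda s}|^2\,d\nu_{ij}(s)\le C(\mathcal E+\lambda^2|\zeta|^2).$$
For a small fixed $a>0$ and small $\lambda\neq0$, the sum on the left is at least a constant times $K(a/|\lambda|)-K(1/|\lambda|)\ge c|\lambda|^\alpha$. Hence $\mathcal E\ge c|\lambda|^\alpha|\zeta|^2$, and so $|\hat\Pi_r(\lambda)|\le Ce^{-cr|\lambda|^\alpha}$, on some interval $|\lambda|\le\lambda_0$.

Let $\theta\ge0$ be a Fejér kernel whose transform is supported in that interval. Then $\|\theta*\Pi_r\|_{L^1}\le C$, and Fourier inversion gives $\|\theta*\Pi_r\|_{L^\infty}\le C(1+r)^{-1/\alpha}$. Therefore
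$$\|\theta*U\|_{L^p}\le C\int_0^\infty(1+r)^{-(1-1/p)/\alpha}\,dr<\infty.$$
Finally $U\le C\,\theta*U$, because $\theta(0)>0$ and $U(t+s)\ge e^{-ds}U(t)$. ∎

## 5. Applications to population models

### 5.1. A Lotka–Volterra model with patch structure

Consider the system studied in [4,5],
$$x_i'(t)=x_i(t)\Big(r_i-c_ix_i(t)+\sum_ja_{ij}\int x_j(t-s)\,d\eta_{ij}(s)\Big)+\sum_j\int x_j(t-s)\,d\nu_{ij}(s).\tag{5.1}$$
Here $a_{ij}\ge0$, the $\eta_{ij}$ are probability measures, and the $\nu_{ij}$ are finite non-negative measures on $[0,\infty)$. Put
$$A=\operatorname{diag}(r_i)+[\nu_{ij}([0,\infty))],\qquad B=\operatorname{diag}(c_i)-[a_{ij}].$$
Assume that $A$ is irreducible and that $Bq>0$ for some $q>0$. Permanence for $s(A)>0$ is due to Faria [5, Theorem 5.1], and it fails for $s(A)<0$.

**Theorem 5.1.** *Let $s(A)=0$ and $\kappa=-\sum_iw_iv_i(Bv)_i\ne0$. Then (5.1) is permanent if and only if $\kappa>0$ and $U\notin L^2$, whatever the kernels $\eta_{ij}$.*

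*Proof.* Choose $g$ so that $g(-s)$ is integrable for all the kernels, as in [5, Section 5.1]. Since $h(lq)<0$ for large $l$, (D) holds. Conditions (N1) and (N2) hold with $p=2$ and $\mu=\delta_0+\sum\eta_{ij}$. Apply Theorem 4.2. ∎

If all the kernels have finite mean, Theorem 4.1 also decides the case $\kappa=0$.

For an example, take $d\nu=\alpha(1+s)^{-1-\alpha}ds$ with $\alpha>0$, and
$$\begin{aligned}x_1'&=x_1(-1-x_1+3x_2)+\int x_2(t-s)\,d\nu(s),\\ x_2'&=x_2(-1-x_2)+\int x_1(t-s)\,d\nu(s).\end{aligned}$$
Here $s(A)=0$, $\kappa=1/2$, and we may take $q=(4,1)$. The only positive equilibrium is $\big(2+\sqrt5,\ (1+\sqrt5)/2\big)$. For $\alpha\ge1/2$ it attracts every solution starting in $BC_*$. For $\alpha<1/2$ some solutions with strictly positive histories tend to $0$. The undelayed system is the same in both cases.

### 5.2. A weak Allee effect

With the same $\nu$, with $0<\alpha<1$ and with $p>1$, consider
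$$x'(t)=\int x(t-s)\,d\nu(s)-x(t)+x(t)^p\big(1-x(t)\big).$$
Taking $F(\phi)=\int\phi(-s)\,d\nu(s)$, this equation satisfies (A1)–(A4), (A5′) and (A6). It also satisfies (N1) and (N2), with $\kappa=1$. By Theorem 4.2 and Proposition 4.1, all solutions starting in $BC_*$ converge to $1$ if $p\le1/(1-\alpha)$. For every larger $p$, some solutions starting in $BC_0$ tend to $0$.
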